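\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\np}{\nabla^\perp}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Universality of the elastic flow in codimension at least three}
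\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in $\R^n$, with $n\ge4$, the elastic flow of closed curves can reproduce any motion. Every continuous homotopy of closed curves is followed within distance one, up to a change of the time variable, by a solution of the flow which stays embedded and has curvature less than six. Hence, on large scales, the shape of a solution obeys no restriction. The proof concatenates and steers heteroclinic orbits which join a doubly covered circle to a simple circle with a different center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elastic energy of a regular closed curve $\ga:\SSS^1\to\R^n$, where $\SSS^1=\R/2\pi\mathbb Z$, is
\[
\sE(\ga)=\int_{\SSS^1}\Bigl(1+\frac12|k|^2\Bigr)\,ds .
\]
Here $ds=|\ga'|\,d\theta$ and $\pa_s=|\ga'|^{-1}\pa_\theta$, the vector $\tau=\pa_s\ga$ is the unit tangent and $k=\pa_s\tau$ is the curvature. We write $X^\perp$ for the normal part of a vector field $X$ along $\ga$ and we set $\np X=(\pa_sX)^\perp$. The {\em elastic flow} is the $L^2(ds)$--gradient flow of $\sE$,
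\begin{equation}\label{flow}
\pa_t\ga=V(\ga),\qquad V(\ga)=-\np\np k-\tfrac12|k|^2k+k .
\end{equation}
Its asymptotic behavior is described by the following result.

\begin{prop}[\cite{Po96,DzKuSc02,MaPo21}]\label{known}
Every smooth regular closed curve in $\R^n$ is the initial datum of a unique smooth solution of~\eqref{flow}, defined for all $t\ge0$. As $t\to+\infty$, this solution converges smoothly, up to reparametrization, to a critical point of $\sE$.
\end{prop}

The convergence is due to Mantegazza and Pozzetta~\cite{MaPo21}, and it implies that every solution stays in a compact set. They point out that their theorem gives no information on the shape of this set, they ask about its size, and they record Huisken's question of whether a closed planar curve can migrate from a halfplane to the opposite one (see also~\cite[Section~6]{MaPlPo21}). Behind these questions lies a general one: since~\eqref{flow} has no maximum principle, {\em which motions can it produce?}

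Convexity and embeddedness can be lost along the flow~\cite{Bl10}. For open curves with pinned endpoints, migration was obtained by Kemmochi and Miura~\cite{KeMi24} when the length is fixed, and by Miura~\cite{Mi24} when it is penalized. In the opposite direction, Novaga~\cite{No26} excluded migration for the free and the length--preserving flows of closed planar curves of nearly minimal normalized bending energy.

We show that, in dimension at least four and up to a bounded error, the flow produces {\em every} motion.

\begin{thm}\label{main}
Let $n\ge4$ and let $f:[0,1]\times\SSS^1\to\R^n$ be any continuous map. Then there exist a smooth solution $\ga$ of~\eqref{flow}, a time $T>0$ and an increasing homeomorphism $\varphi:[0,1]\to[0,T]$ such that
\[
|\ga(\varphi(r),\theta)-f(r,\theta)|<1\qquad\text{for every $(r,\theta)\in[0,1]\times\SSS^1$.}
\]
Moreover, for every $t\in[0,T]$ the curve $\ga(t,\cdot)$ is embedded and satisfies $|k|<6$.
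\end{thm}

The error does not depend on $f$, and it is comparable with the radius $1/\sqrt2$ of the critical circles. After rescaling, the theorem becomes a $C^0$--density statement, in the spirit of the $h$--principle, for the gradient flows of the functionals
\[
\sE^\ep(\ga)=\int_{\SSS^1}\Bigl(1+\frac{\ep^2}2|k|^2\Bigr)\,ds .
\]

\begin{cor}\label{continua}
Let $n\ge4$ and $\ep>0$. Up to a change of the time variable, every continuous map $f:[0,1]\times\SSS^1\to\R^n$ is within uniform distance $\ep$ of a gradient flow of $\sE^\ep$. Likewise, every Hausdorff--continuous path $(K_r)_{r\in[0,1]}$ of nonempty compact connected subsets of $\R^n$ is followed by such a flow within Hausdorff distance $2\ep$.
\end{cor}

This should be compared with the theorem of Bellettini, Mantegazza and Novaga~\cite{BeMaNo07}: for a {\em fixed} planar initial curve, these flows converge to the curve shortening flow as $\ep\to0$, up to its first singularity.

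If the length is infinite, the motion can be prescribed for all times. Thus the convergence in Proposition~\ref{known} fails for complete curves, even if their image and their curvature are bounded.

\begin{thm}\label{complete}
Let $n\ge4$ and let $f:[0,+\infty)\to\R^n$ be continuous. Then there exist a smooth solution $\ga:[0,+\infty)\times\R\to\R^n$ of~\eqref{flow}, made of complete curves with $|k|<6$, and an increasing homeomorphism $\varphi$ of $[0,+\infty)$ such that $|\ga(\varphi(r),\theta)-f(r)|<1$ for every $r$ and $\theta$.
\end{thm}

\begin{remark}
Choosing $f(r,\theta)=ra$ in Theorem~\ref{main}, we get a closed curve in the unit ball which later lies in the unit ball centered at an arbitrary point $a\in\R^n$. Hence, for $n\ge4$, the compact set containing the flow cannot be estimated by the diameter and the maximal curvature of the initial datum, and the analogue of Huisken's question for halfspaces has a positive answer. We underline that our method does not cover $n=2,3$ and gives no control on $\varphi$, see Remark~\ref{why}.
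\end{remark}

\begin{remark}
The proof goes as follows. In $\R^4$ an explicit solution joins the doubly covered circle to a simple one, and we show that the nearby heteroclinic orbits move the center, in a direction that can be chosen. A solution converging to a simple circle, if run twice, converges to a doubly covered one. Then an arbitrarily small perturbation of its initial datum makes it take one more step. Iterating, we get small curves traveling along prescribed paths, and a loop of these is finally wound into a single long curve.

The instability of multiply covered circles in space is due to Langer and Singer~\cite{LaSi85}. Section~\ref{abstract} adapts classical tools: the inclination lemma~\cite{Pa69}, Poincar\'e's parametrization of unstable manifolds (see~\cite{CaFoLl03}) and linearized stability for manifolds of equilibria~\cite{PrSiZa09}. The use of backward uniqueness to show that a linearized flow has dense range is also classical, see~\cite[Chapter~7]{He81}.
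\end{remark}

\section{The flow near the circles}\label{circles}

Expanding the normal derivatives, we have
\begin{equation}\label{V}
V(\ga)=-\pa_s^4\ga+\pa_s(\lambda\,\pa_s\ga),\qquad \lambda=1-\tfrac32|k|^2 .
\end{equation}
It is convenient to add a tangential velocity and to work with
\begin{equation}\label{gauge}
\pa_t\ga=V(\ga)-\bigl(\pa_s^3\log|\ga'|\bigr)\tau .
\end{equation}
The right hand side equals $-|\ga'|^{-4}\ga''''$ plus a smooth function of $(\ga',\ga'',\ga''')$, so this system is parabolic. It is invariant under the isometries of $\R^n$ and the affine changes of $\theta$. If $\ga$ solves~\eqref{gauge} and
\begin{equation}\label{repar}
\pa_t\Theta=\bigl(|\ga'|^{-1}\pa_s^3\log|\ga'|\bigr)(t,\Theta),\qquad\Theta(0,\theta)=\theta,
\end{equation}
then $\ga(t,\Theta(t,\theta))$ solves~\eqref{flow}. From now on, unless otherwise stated, ``solution'' refers to~\eqref{gauge}.

We recall the Schauder estimate~\cite{Ei69,So65}. Consider a linear system $\pa_tX+aX''''+\sum_{j\le3}b_j\pa_\theta^jX=g$ on $[0,T]\times\R$, with $a$ scalar, $\inf a>0$ and coefficients in the parabolic H\"older space $C^{1/8,1/2}$. Its Cauchy problem is uniquely solvable in $C^{9/8,9/2}$, and
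\begin{equation}\label{schauder}
\|X\|_{C^{9/8,9/2}}\le C\bigl(\|g\|_{C^{1/8,1/2}}+\|X(0)\|_{C^{9/2}}\bigr),
\end{equation}
where $C$ depends only on $n$, $T$, $\inf a$ and the norms of the coefficients. Let $\cX=C^{9/2}(\SSS^1,\R^n)$. By the implicit function theorem, the set of regular curves in $\cX$ whose solution exists on $[0,T]$ is open, the solution depends smoothly on the datum, and its derivative solves the linearized equation. The same holds in the H\"older spaces of higher order. We denote by $S$ the time--one map of~\eqref{gauge}, which is a smooth map from an open subset of $\cX$ to $\cX$.

\begin{lemma}\label{dense}
Let $\ga$ be a smooth solution on $[0,T]$ and let $X$ be a smooth solution of the linearized equation along $\ga$. If $X(0)$ is tangential, so is $X(t)$ for every $t$. As $X(0)$ varies, the fields $X(T)^\perp$ are dense, in every $C^m$ norm, among the smooth normal fields along $\ga(T,\cdot)$.
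\end{lemma}
\begin{proof}
The field $X$ solves the linearization of $(\pa_t\ga)^\perp=V(\ga)$. So does every tangential field, by invariance under reparametrization, hence so does $\psi=X^\perp$. Under the normal variation $\psi$ we have $(\delta k)^\perp=(\np)^2\psi+\langle k,\psi\rangle k$. Moreover, for a normal field $Y$, the difference $(\delta\np Y)^\perp-\np((\delta Y)^\perp)$ is of first order in $\psi$ (see~\cite[Section~2]{MaPo21}). Therefore
\begin{equation}\label{normal}
(\pa_t\psi)^\perp=-(\np)^4\psi+\mathcal R\psi,
\end{equation}
where $\mathcal R$ is a differential operator of order at most two with smooth coefficients. The first claim follows by uniqueness.

If the second claim fails, a nonzero normal distribution annihilates all the fields $\psi(T)$. We take it as final datum for the adjoint of~\eqref{normal} with respect to $L^2(ds)$. The solution $\eta$ is smooth for $t<T$, it is not identically zero, and $\eta(0)=0$ by duality.

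After reversing time, $\eta$ solves an equation of the form~\eqref{normal}, and we apply the logarithmic convexity argument of~\cite{AgNi67}. Where $\eta\ne0$, let $\mathcal N=\|(\np)^2\eta\|^2/\|\eta\|^2$, with norms in $L^2(ds)$. The field $\zeta=(\np)^4\eta-\mathcal N\eta$ is orthogonal to $\eta$, and the commutator of the normal time derivative with $(\np)^2$ has order two. Hence
\[
\frac{d\mathcal N}{dt}\le\frac{-2\|\zeta\|^2+2\langle\zeta,\mathcal R\eta\rangle}{\|\eta\|^2}+C(1+\mathcal N)\le C(1+\mathcal N),\qquad
\frac{d}{dt}\log\|\eta\|\ge-C(1+\mathcal N).
\]
So $\eta$ cannot vanish in finite time, which is a contradiction.
\end{proof}

We set $\rho=1/\sqrt2$ and we write $\R^n=\C\times\R^{n-2}$. The curves $c_N(\theta)=(\rho e^{iN\theta},0)$ are stationary solutions. We denote by $\cC\subseteq\cX$ the manifold of all the isometric images of $c_1$, which has dimension $3n-3$.

\begin{lemma}\label{spectrum}
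As $j\to\infty$, the following holds in the operator norm.
\begin{enumerate}[label=(\roman*)]
\item $DS(c_1)^j$ converges to a projection onto $T_{c_1}\cC$.
\item With $\La=e^{3/4}$, the operators $\La^{-j}DS(c_2)^j$ converge to a projection onto
\[
E=\bigl\{(0,a\cos\theta+b\sin\theta)\,:\,a,b\in\R^{n-2}\bigr\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We write a variation of $c_N$ as $((\alpha+i\beta)e^{iN\theta},Z)$, with $\alpha,\beta$ real, and we set $D=N^{-1}\pa_\theta$. Since $|k|^2=2$ and $\lambda=-2$, the linearized equation reads
\[
\pa_t\alpha=-4(D^2+1)^2\alpha,\qquad\pa_t\beta=-4D^3(D\beta+\alpha),\qquad\pa_tZ=-4D^2(D^2+1)Z .
\]
On the Fourier mode of index $N\nu$, the eigenvalues are $-4(1-\nu^2)^2$, $-4\nu^4$ and $4\nu^2(1-\nu^2)$. If $N=1$, none is positive, and zero is semisimple with multiplicity $2+1+3(n-2)=\dim\cC$. If $N=2$, the only positive eigenvalue is $3/4$, which is semisimple with eigenspace $E$. As $DS(c_N)$ is compact, the conclusion follows.
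\end{proof}

We now assume $n\ge4$, we write $\R^n=\C\times\C\times\R^{n-4}$ and we omit the last component when it vanishes. The flow preserves the class of curves
\begin{equation}\label{H}
H=\Bigl(\frac p2\,e^{2i\theta},\,q\,e^{i\theta}\Bigr),\qquad p,q>0 .
\end{equation}
Indeed, let $u=(p^2+q^2)^{-1}$ and $y=uq^2\in(0,1)$. Then $|H'|^2=1/u$, $|k|^2=u(4-3y)$ and $\lambda=1-6u+\frac92uy$. Denoting by a dot the operator $u^{-1}\pa_t$, we get from~\eqref{V}
\begin{equation}\label{pq}
\dot p=m_2\,p,\qquad\dot q=m_1\,q,\qquad\text{where }m_\nu=-\nu^2(\nu^2u+\lambda).
\end{equation}
It follows that
\begin{equation}\label{uy}
\dot y=3y(1-y)(2-2u+9uy),\qquad\dot u=u\bigl[8-6y-u(16-42y+27y^2)\bigr].
\end{equation}

We will use the following elementary fact.
\begin{equation}\label{fact}
\parbox{0.85\textwidth}{If $\dot g=F+Kg$ with $F\ge0$, if $K\le0$ near $t=-\infty$ and if $g$ has a nonnegative limit at $t=-\infty$, then $g\ge0$.}
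\end{equation}

\begin{lemma}\label{orbit}
Let $H$ be a solution of the form~\eqref{H} which converges to $c_2$ as $t\to-\infty$. Then $H$ exists for all times and converges to $c_*=(0,\rho e^{i\theta})\in\cC$ as $t\to+\infty$. Moreover,
\begin{equation}\label{bounds}
u\ge\frac{3+4y}6,\qquad|H|^2\le\frac67,\qquad|k|^2\le32 .
\end{equation}
\end{lemma}
\begin{proof}
With $\ell=|H'|$, the inequality $\sE(H)\le\sE(c_2)$ reads $\ell(1+|k|^2/2)\le2\sqrt2$. As $\ell|k|=\sqrt{4-3y}\ge1$, this gives $|k|\le4\sqrt2$ and bounds $\ell$ from above and from below. Since $m_1$ and $m_2$ never vanish together, the only equilibria of~\eqref{pq} with $p,q\ge0$ correspond to $c_2$ and $c_*$. The energy is strictly decreasing, so $H$ converges to $c_*$.

The function $g=u-(3+4y)/6$ tends to zero at $-\infty$, where $(u,y)\to(1/2,0)$. By~\eqref{uy},
\[
\dot g=\frac y{36}\,(6+209y-180y^2)+Kg,
\]
with $K\to-8$ as $t\to-\infty$. Hence $g\ge0$, by~\eqref{fact}. Finally,
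\[
|H|^2=\frac{1+3y}{4u}\le\frac{3(1+3y)}{2(3+4y)}\le\frac67 .\qedhere
\]
\end{proof}

The next lemma is the key computation. It says that making the second component of $H$ slightly elliptical at $t=-\infty$ translates the final circle.

\begin{lemma}\label{shift}
Let $H$ be as in Lemma~\ref{orbit}, and let $X$ be a solution of the linearized equation along $H$ of the form
\begin{equation}\label{X}
X=\Bigl(d+\frac a4\,e^{4i\theta},\ \frac{qb}3\,e^{3i\theta}+qz\,e^{-i\theta}\Bigr),
\end{equation}
where $d,a,b,z$ are real functions of time. Assume that $X/q\to(0,e^{-i\theta})$ as $t\to-\infty$, and that $X\to(d_\infty,0)$ as $t\to+\infty$. Then $d_\infty>0$.
\end{lemma}
\begin{proof}
{\em Step 1: reduction to a system in $(z,b)$.} We add to $X$ a time--dependent multiple of
\[
\sin2\theta\,H'=\tfrac12\bigl(p\,e^{4i\theta}-p,\ q\,e^{3i\theta}-q\,e^{-i\theta}\bigr)
\]
so that $\langle X',H'\rangle=0$. This affects neither the form~\eqref{X} nor the two limits, and it changes the equation for $X$ only by a tangential term. The normalization reads
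\begin{equation}\label{constraint}
pa=q^2(z-b).
\end{equation}
The operator $\pa_s$ has now zero variation, and
\[
\delta|k|^2=2u^2\langle H'',X''\rangle=2u^2(8pa+3q^2b+q^2z)\cos2\theta=2uy(9z-5b)\cos2\theta .
\]
Thus $\delta\lambda=\mu\cos2\theta$, with $\mu=-3uy(9z-5b)$. By~\eqref{V}, for some function $w=w(t)$,
\[
\dot X=-uX''''+\lambda X''+\mu(\cos2\theta\,H')'+w\sin2\theta\,H' .
\]
Separating the Fourier modes, we find
\begin{gather*}
\dot d=-\tfrac12pw,\qquad\dot a=m_4a+p(2w-8\mu),\\
\dot b=(m_3-m_1)b-\tfrac92\mu+\tfrac32w,\qquad\dot z=\tfrac12(\mu-w).
\end{gather*}
Differentiating~\eqref{constraint} gives $2w=(8-3y)\mu+y[(270u+18\lambda)z-(190u+10\lambda)b]$. Substituting $\mu$ and $\lambda$, we obtain
\begin{equation}\label{system}
\begin{aligned}
w&=y\bigl[9(1-3u+9uy)z-5(1+u+9uy)b\bigr],\\
\dot z&=\tfrac y2\bigl[-9(1+9uy)z+5(1+4u+9uy)b\bigr],\\
\dot b&=-(8+32u+36uy)b+\tfrac y2\bigl[27(1+6u+9uy)z-15(1+10u+9uy)b\bigr].
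\end{aligned}
\end{equation}

{\em Step 2: an invariant cone.} We claim that $0<yz\le b\le z$ at all times. By~\eqref{uy} and~\eqref{system},
\begin{align*}
(z-b)^{\textstyle\cdot}&=(1-y)(8+32u+72uy)\,z+K_1(z-b),\\
(b-yz)^{\textstyle\cdot}&=\tfrac12y(1-y)\bigl[5y-1+u(110+65y+45y^2)\bigr]z+K_2(b-yz),
\end{align*}
where $K_1,K_2$ are negative functions of $(u,y)$. The square bracket is positive, since $u\ge1/2$. As $(z,b)\to(1,0)$ at $-\infty$, we get from~\eqref{fact} that $yz\le b\le z$ as long as $z>0$. But then $\dot z\ge-Cz$, so $z$ never vanishes.

{\em Step 3: a monotone quantity.} Let
\[
G=10\,d+py\,(b-5z).
\]
It tends to $0$ at $-\infty$, where $y\to0$, and to $10\,d_\infty$ at $+\infty$, where $p\to0$. Using~\eqref{system} and the identity $(py)^{\textstyle\cdot}=py\,(2-6y+2u+15uy-27uy^2)$, we compute $\dot G=py\,(g_1z+g_2b)$, with
\[
g_1=-55+66y+u(125-399y+459y^2),\qquad g_2=19-26y+u(-5+79y-207y^2).
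\]
By Step~2, in order to get $\dot G>0$ it is enough that the two functions
\begin{align*}
g_1+g_2&=-36+40y+u(120-320y+252y^2),\\
g_1+yg_2&=-55+85y-26y^2+u(125-404y+538y^2-207y^3)
\end{align*}
are positive. Both coefficients of $u$ are positive for $y\in[0,1]$, because $120-320y+252y^2$ and $125-404y+331y^2$ have negative discriminant. Hence, by the first inequality in~\eqref{bounds},
\begin{align*}
\tfrac32(g_1+g_2)&\ge36-60y-131y^2+252y^3\\
&=(2y-1)^2(30+63y)+(6-3y+y^2),\\
6(g_1+yg_2)&\ge45-202y-158y^2+1531y^3-828y^4\\
&=(7y-2)^2(10+21y-17y^2)+(5-6y+8y^2)+26y^3+5y^4 .
\end{align*}
Both right hand sides are positive on $[0,1]$. So $G$ is strictly increasing and $d_\infty>0$.
\end{proof}

\section{An abstract inclination lemma}\label{abstract}

In this section $\cX$ is any Banach space and $S$ is a smooth map from an open subset of $\cX$ to $\cX$. We consider a fixed point $c$, we set $A=DS(c)$ and we assume that, for some $\La\ge1$, the operators $\La^{-j}A^j$ converge in norm to a projection $P$. We call $E$ the image of $P$, on which $A=\La\,\mathrm{Id}$. Passing to the equivalent norm $\sup_{j\ge0}\|\La^{-j}A^jv\|$, we can suppose that $\|A\|\le\La$. Expanding the product, we then see that
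\begin{equation}\label{product}
\sum_{l<j}\|A_l-A\|\le\eta\quad\Longrightarrow\quad\La^{-j}\|A_{j-1}\cdots A_0-A^j\|\le e^\eta-1 .
\end{equation}
We call an orbit $x_l=S^l(x)$ {\em summable} if $\sum_l\|x_l-c\|<\infty$. A compact family of orbits is {\em uniformly summable} if these series converge uniformly.

\begin{lemma}\label{B}
If the orbit of $x$ is summable, the limit $B_x=\lim_j\La^{-j}DS^j(x)$ exists in norm and takes values in $E$. Moreover, $B_x=\La^{-i}B_{x_i}DS^i(x)$ for every $i$, and $B_{x_i}\to P$ as $i\to\infty$. The convergence is uniform on uniformly summable families.
\end{lemma}
\begin{proof}
Since $DS$ is Lipschitz near $c$, the tails $\eta_i=\sum_{l\ge i}\|DS(x_l)-A\|$ tend to zero. By~\eqref{product}, the operators $M_j=\La^{-j}DS^j(x)$ are bounded, and
\[
\limsup_{j\to\infty}\|M_j-PM_i\|\le C(e^{\eta_i}-1).
\]
So $M_j$ is a Cauchy sequence, whose limit is also the limit of $PM_i$. The other claims follow from the chain rule and~\eqref{product}.
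\end{proof}

\begin{prop}\label{incl}
Assume $\La>1$. For every small enough $R>0$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item The limit $h(\xi)=\lim_jS^j(c+\La^{-j}\xi)$ defines a $C^1$ map on $\{\xi\in E:\|\xi\|<R\}$, with $h(0)=c$, $Dh(0)=\mathrm{Id}$ and $S(h(\xi/\La))=h(\xi)$.
\item If the orbit of $x$ is summable and $\|B_xv\|<R$, then
\[
\lim_{j\to\infty}S^j(x+\La^{-j}v)=h(B_xv),\qquad\limsup_{j\to\infty}\,\max_{0\le l\le j}\|S^l(x+\La^{-j}v)-x_l\|\le4R .
\]
This holds uniformly on compact families of pairs $(x,v)$ for which the orbits are uniformly summable.
\end{enumerate}
\end{prop}
\begin{proof}
We take $R$ so small that $DS$ is $K$--Lipschitz on the ball $B_{6R}(c)$, with $KR(1+4/(\La-1))\le\log2$. Consider an orbit with $\sum_l\|x_l-c\|\le R$, and let $y_l=S^l(x_0+\La^{-j}w)$, with $\|w\|\le2R$. We have $y_{l+1}-x_{l+1}=A_l(y_l-x_l)$, where $A_l$ is the mean of $DS$ on the segment $[x_l,y_l]$. By induction and~\eqref{product}, for $0\le l\le j$ and $0\le m\le j$,
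\begin{equation}\label{basic}
\|y_l-x_l\|\le2\La^{l-j}\|w\|,\qquad\sum_{l<j-m}\|A_l-A\|\le K\sum_l\|x_l-c\|+\frac{4KR}{\La-1}\,\La^{-m}.
\end{equation}
The second bound also holds with $DS(y_l)$ in place of $A_l$. In particular, taking $x_l=c$, we see that the maps $h_j(w)=S^j(c+\La^{-j}w)$ are $2$--Lipschitz on the ball $\{\|w\|\le2R\}$ of $\cX$.

(i) If $\xi\in E$, then $S(c+\La^{-j-1}\xi)=c+\La^{-j}(\xi+O(\La^{-j}))$. Hence $h_{j+1}(\xi)-h_j(\xi)=O(\La^{-j})$ and $h_j$ converges uniformly. Next, we write
\[
Dh_j(\xi)=\La^{-m}DS^m\bigl(h_{j-m}(\La^{-m}\xi)\bigr)\circ Dh_{j-m}(\La^{-m}\xi).
\]
For fixed $m$, the first factor has norm at most $2$ and converges uniformly as $j\to\infty$. The second one, restricted to $E$, is within $O(\La^{-m})$ of the identity, by~\eqref{product} and~\eqref{basic}. So also $Dh_j$ converges uniformly on $E$. The three identities are immediate.

(ii) Let $\xi=B_xv$ and $v_i=\La^{-i}DS^i(x)v$, so that $v_i\to\xi$. Let now $y_l=S^l(x+\La^{-j}v)$. For fixed $i$, we have $y_i=x_i+\La^{i-j}(v_i+o(1))$ as $j\to\infty$. If $i$ is large, \eqref{basic} applies to the orbit of $x_i$, and it gives the second claim.

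Fix $m$ and write $y_{j-m}=c+\La^{-m}w_j$. We apply~\eqref{product} to the steps from $i$ to $j-m$. Since $x_{j-m}\to c$, we get
\[
\limsup_{j\to\infty}\|w_j-Pv_i\|\le C\Bigl(\sum_{l\ge i}\|x_l-c\|+\La^{-m}\Bigr).
\]
Letting $i\to\infty$, we find $\limsup_j\|w_j-\xi\|\le C\La^{-m}$. As $y_j=h_m(w_j)$, for large $m$ it follows that $\limsup_j\|y_j-h_m(\xi)\|\le2C\La^{-m}$, and we conclude by letting $m\to\infty$. All the estimates are uniform on the stated families.
\end{proof}

\begin{prop}\label{stable}
Let $\cC$ be a finite dimensional submanifold of fixed points of $S$. Assume that $DS(c)^j$ converges in norm, locally uniformly in $c\in\cC$, to a projection onto $T_c\cC$. Then the set $\cO$ of points whose orbit converges to a point of $\cC$ is open, and the limit map $\pi:\cO\to\cC$ is of class $C^1$. Locally uniformly on $\cO$, we have that $S^j\to\pi$ exponentially and $DS^j\to D\pi$.
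\end{prop}
\begin{proof}
Every $x$ near $c\in\cC$ can be written as $c'+w$, with $c'\in\cC$ and $Pw=0$ depending smoothly on $x$. We fix $l$ such that $\|\mathrm{Id}-P\|\,\|A^l-P\|\le1/4$. As $x\to c$, we have $S^l(x)=c'+A^lw+o(\|w\|)$. Hence, near $c$, the map $S^l$ at least halves $\|w\|$ and moves $c'$ by at most $C\|w\|$. Iterating, we get uniform exponential convergence in a neighborhood of $c$, and then locally on $\cO$. The proof of Lemma~\ref{B}, at the fixed point $\pi(x)$ and with $\La=1$, shows that $DS^j(x)$ converges locally uniformly.
\end{proof}

\section{Universality of the elastic flow in the Euclidean space}

We go back to the notation of Section~\ref{circles}, with $n\ge4$. By Lemma~\ref{spectrum} and the invariance under isometries, Proposition~\ref{stable} applies to the manifold $\cC$ of the circles, and it gives the set $\cO$ and the map $\pi$. In particular, on $\cO$ the solution depends continuously on its datum in the $C^2$ norm, {\em uniformly} for $t\in[0,+\infty)$.

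Proposition~\ref{incl} applies at $c_2$, with $\La=e^{3/4}$, and it gives the map $h$. We fix $R$ so small that the solutions starting within distance $6R$ of $c_2$ satisfy
\begin{equation}\label{good}
|\ga|\le0.94,\qquad|k|\le5.9
\end{equation}
for $t\in[0,1]$.

\begin{prop}\label{step}
There exist $\delta\in(0,1/100]$ and a continuous map $v\mapsto\xi(v)$, from the disc $\{v\in\C:|v|\le\delta\}$ to $\{\xi\in E:\|\xi\|<R\}$, such that the solution starting from $h(\xi(v))$ satisfies~\eqref{good} for all $t\ge0$ and converges to the circle $(v,\rho e^{i\theta})\in\cC$.
\end{prop}
\begin{proof}
We fix a small $\kappa>0$. For small $\ep\in\C$ we set
\[
\xi_\ep=\kappa\,(0,\,e^{i\theta}+\ep e^{-i\theta})\in E,
\]
and we let $H_\ep$ be the ancient solution such that $H_\ep(-j)=h(\La^{-j}\xi_\ep)$ for every $j\in\N$.

By its definition, $h$ commutes with the linear symmetries of~\eqref{gauge} which fix $c_2$. Among them are the change of sign of the factor $\R^{n-4}$, the rotations of the second factor $\C$, the conjugation $\ga(\theta)\mapsto\overline{\ga(-\theta)}$ and the maps
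\[
\cT_\beta(Y,Z)(\theta)=\bigl(e^{2i\beta}Y(\theta-\beta),\,e^{i\beta}Z(\theta-\beta)\bigr).
\]
Thus $H_\ep$ takes values in $\C^2$, it is invariant under conjugation if $\ep$ is real, and
\begin{equation}\label{equiv}
\cT_\beta H_\ep=H_{e^{2i\beta}\ep}.
\end{equation}
It follows that $H=H_0$ has the form~\eqref{H}, with $q=\kappa e^{3t/4}(1+o(1))$ as $t\to-\infty$. By Lemma~\ref{orbit}, it converges to $c_*$ and satisfies~\eqref{good} with a margin. Hence, for small $\ep$, the solution $H_\ep$ satisfies~\eqref{good} for $t\ge0$ and converges to a circle close to $c_*$. This circle is invariant under $\cT_\pi$, so its center lies in the first factor and its plane is parallel to the second one. That is,
\[
\pi(h(\xi_\ep))=\bigl(D(\ep),\,\rho e^{i(\theta+\vartheta(\ep))}\bigr),
\]
where $D$ and $\vartheta$ are $C^1$ functions vanishing at $0$. By~\eqref{equiv}, we have $D(e^{i\beta}\ep)=e^{i\beta}D(\ep)$, so the differential of $D$ at $0$ is the multiplication by a complex number $D'(0)$.

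Let $X$ be the derivative of $H_\ep$ at $\ep=0$ in the real direction, which solves the linearized equation along $H$. Differentiating~\eqref{equiv}, we see that $\cT_\beta X$ is a linear combination of $\cos2\beta$ and $\sin2\beta$. Hence the first component of $X$ contains only the frequencies $0,4$ and the second one only the frequencies $-1,3$. The coefficients are real, by the invariance under conjugation, so $X$ has the form~\eqref{X}.

Since $Dh(0)=\mathrm{Id}$, we have $X/q\to(0,e^{-i\theta})$ as $t\to-\infty$. By Proposition~\ref{stable}, as $t\to+\infty$ the field $X$ converges to the derivative of the limit circle. This derivative must be $(D'(0),0)$, because the frequency $1$ is absent from $X$. Lemma~\ref{shift} then gives $D'(0)>0$.

Therefore $D$ has a continuous local inverse $v\mapsto\ep(v)$. We define $\xi(v)$ by rotating the second component of $\xi_{\ep(v)}$ by the angle $-\vartheta(\ep(v))$.
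\end{proof}

\begin{defn}
Let $\Sigma$ be either a point or $\SSS^1$. A {\em family} is a collection $(\ga_\si)_{\si\in\Sigma}$ of solutions whose initial data are smooth, belong to $\cO$ and depend continuously on $\si$ in every $C^m$ norm. Its {\em limit} is the map $\si\mapsto\pi(\ga_\si(0))$.
\end{defn}

The following proposition adds one step to a family, while changing its past as little as we wish. The point is that $\delta$ does not depend on the family.

\begin{prop}\label{next}
Let $(\ga_\si)$ be a family with limit $a_\si+Qc_1$, where $a:\Sigma\to\R^n$ is continuous and $Q\in O(n)$. Let $v:\Sigma\to\C$ be continuous, with $|v|\le\delta$. Then, for every large enough integer $T$, every $m\in\N$ and every $\eta>0$, there exists a family $(\widetilde\ga_\si)$ with limit $a_\si+Q(v_\si,\rho e^{i\theta})$ such that, for every $\si$,
\begin{enumerate}[label=(\roman*)]
\item $\|\widetilde\ga_\si(t,\theta)-\ga_\si(t,2\theta)\|_{C^m([0,T]\times\SSS^1)}<\eta$;
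\item for $t\ge T$, we have $|\widetilde\ga_\si-a_\si|<0.95$ and the curvature of $\widetilde\ga_\si$ is less than $6$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying isometries, we can assume that $a=0$ and $Q=\mathrm{Id}$. Let $x_\si(\theta)=\ga_\si(0,2\theta)$. The orbits $S^l(x_\si)$ converge to $c_2$ exponentially and uniformly in $\si$. We take $T$ such that they are within distance $R$ of $c_2$ for $l\ge T$. By Lemma~\ref{B}, the operators $B_{x_\si}:\cX\to E$ are defined and depend continuously on $\si$.

We claim that, for $x=x_\si$, the operator $B_x$ maps the smooth fields onto $E$. Since $B_{x_i}\to P$, we can fix $i$ such that $B_{x_i}(E)=E$. If $X$ is a smooth tangential field along $x_i$, by Lemma~\ref{dense} its image $B_{x_i}X\in E$ is tangential along $c_2$, hence it is zero. It follows that $B_{x_i}$ maps the smooth normal fields onto $E$, and that
\[
B_xw=\La^{-i}B_{x_i}\bigl((DS^i(x)w)^\perp\bigr)
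\]
for every smooth $w$. By Lemma~\ref{dense} again, these vectors form a dense subspace of $E$. As $E$ is finite dimensional, the claim is proved.

By compactness, there is a finite dimensional space $W$ of smooth fields which is mapped onto $E$ by all the operators $B_{x_\si}$. Taking the solution of least norm for a scalar product on $W$, we find $w_\si\in W$, continuous in $\si$, such that $B_{x_\si}w_\si=\xi(v_\si)$. We consider the solutions starting from
\[
y_\si=x_\si+\La^{-j}w_\si,
\]
with $j$ large. They satisfy (i), by continuous dependence on the data.

By Proposition~\ref{incl}, the curves $S^l(y_\si)$ are within distance $6R$ of $c_2$ for $T\le l\le j$, so~\eqref{good} holds for $t\in[T,j]$. Moreover, $S^j(y_\si)\to h(\xi(v_\si))$ as $j\to\infty$, uniformly in $\si$. Hence $y_\si\in\cO$ and, for $t\ge j$, the solutions are uniformly as close as we wish to those of Proposition~\ref{step}. In particular, (ii) holds with a margin, and $\pi(y_\si)\to(v_\si,\rho e^{i\theta})$ uniformly.

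Finally, the isometry group acts transitively on $\cC$, and this action has smooth local sections. So there are isometries, continuous in $\si$ and tending to the identity as $j\to\infty$, which send $\pi(y_\si)$ exactly to $(v_\si,\rho e^{i\theta})$. Applying them to the solutions, we get the family $(\widetilde\ga_\si)$.
\end{proof}

\begin{prop}\label{track}
For every continuous $f:[0,1]\times\Sigma\to\R^n$ there exist a family $(\ga_\si)$ and an increasing homeomorphism $\varphi:[0,1]\to[0,T]$ such that $|k|<6$ on $[0,T]$ and
\[
|\ga_\si(\varphi(r),\theta)-f(r,\si)|<0.98\qquad\text{for every $r,\si,\theta$.}
\]
\end{prop}
\begin{proof}
Consider a family with limit $a_\si+Qc_1$, and let $\Pi$ be the plane $Q(\C\times\{0\})$. Only the restriction of $Q$ to the first factor is determined by the limit. Hence Proposition~\ref{next} allows us to translate the centers by any continuous field of vectors of $\Pi$ of length at most $\delta$, and to replace $\Pi$ by any plane orthogonal to it.

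We run cyclically through the $2(n-3)$ planes
\[
\langle e_1,e_2\rangle,\ \langle e_3,e_4\rangle,\ \langle e_1,e_5\rangle,\ \langle e_3,e_4\rangle,\ \dots,\ \langle e_1,e_n\rangle,\ \langle e_3,e_4\rangle,
\]
keeping only the first two if $n=4$. Consecutive planes are orthogonal, and together they contain all the coordinate axes.

We choose $0=r_0<\dots<r_L=1$ such that $|f(r,\si)-f(r',\si)|\le\delta$ whenever $r,r'\in[r_l,r_{l+1}]$, and we start from the stationary family $f(0,\si)+c_1$. Suppose that the centers are at $f(r_l,\si)$. We perform one cycle of steps, each time translating the current center $a_\si$ by the orthogonal projection of $f(r_{l+1},\si)-a_\si$ on the current plane. During the cycle the centers stay within distance $\delta$ of $f(r_{l+1},\si)$, and at the end they coincide with it.

We apply Proposition~\ref{next} at increasing times $T_1<T_2<\cdots$. At the $j$--th step we take $m\ge2$, and $\eta$ so small that the strict inequalities already obtained on the compact interval $[0,T_j]$ are preserved. After $L$ cycles we get a family with $|k|<6$ and times $0=t_0<\dots<t_L=T$ such that
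\[
|\ga_\si(t,\theta)-f(r_{l+1},\si)|<0.95+\delta\qquad\text{for $t\in[t_l,t_{l+1}]$.}
\]
We let $\varphi$ be piecewise affine, with $\varphi(r_l)=t_l$. Since $2\delta<0.03$, the proof is complete.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
We take the family given by Proposition~\ref{track}, with $\Sigma=\SSS^1$, and we restrict it to $[0,T]$. Mollifying the initial data in $\si$, we can assume that $\ga_\si(t,\theta)$ is smooth in all its variables. In what follows the constants $C$ may depend on this family.

{\em Winding the family into one curve.} For a large integer $M$ we set
\[
\Gamma_M(t,x)=\ga_{x/M}(t,x),\qquad x\in\R/2\pi M\mathbb Z .
\]
Every derivative falling on the parameter produces a factor $1/M$. Hence the maps $\Gamma_M$ have uniformly bounded derivatives, their speed $|\pa_x\Gamma_M|$ is uniformly positive, and they solve~\eqref{gauge} up to an error $e_M$ with $\|e_M\|_{C^{1/8,1/2}}\le C/M$.

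We look for an exact solution $\Gamma=\Gamma_M+U$, with $U$ periodic of period $2\pi M$ and $U(0)=0$. The equation for $U$ has the form $\mathcal L_MU=-e_M+\mathcal Q_M(U)$, where $\mathcal L_M$ is the linearized operator. On a small ball independent of $M$, the remainder satisfies $\mathcal Q_M(0)=0$ and
\[
\|\mathcal Q_M(U)-\mathcal Q_M(U')\|_{C^{1/8,1/2}}\le C\bigl(\|U\|+\|U'\|\bigr)\|U-U'\|,
\]
with norms in $C^{9/8,9/2}$ at the right hand side. The constant in~\eqref{schauder} for $\mathcal L_M$ does not depend on $M$. So, for large $M$, the contraction principle gives a solution with $\|U\|\le C/M$, which is smooth since its datum is smooth. For large $M$ it satisfies $|k|<6$ and
\begin{equation}\label{almost}
|\Gamma(\varphi(r),x)-f(r,x/M)|<0.99\qquad\text{for every $r$ and $x$.}
\end{equation}

{\em Embeddedness.} For a small smooth field $w$, let $\Gamma^w$ be the solution starting from $\Gamma(0)+w$, and let
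\[
\Psi(w,t,x_1,x_2)=\Gamma^w(t,x_1)-\Gamma^w(t,x_2),\qquad x_1\ne x_2 .
\]
As the curves are immersed, the zeros of $\Psi$ stay at a definite distance from the diagonal $x_1=x_2$. At $w=0$, the differential of $\Psi$ in the variables $(w,x_1,x_2)$ is surjective. Indeed, the normal directions at $x_1$ and $x_2$ are reached by varying $w$, by Lemma~\ref{dense}, and the tangential ones by varying $x_1$ and $x_2$.

By compactness, this differential is still surjective at the zeros of $\Psi$ if we restrict $w$ to a small ball of a suitable finite dimensional space $W$. The zero set is then a manifold of dimension $\dim W+3-n<\dim W$, so its projection on $W$ is negligible. Therefore, after an arbitrarily small perturbation, we can assume that $\Gamma(t,\cdot)$ is embedded for every $t\in[0,T]$.

{\em Conclusion.} Let $\Theta$ be the solution of~\eqref{repar} associated to $\Gamma$. We have $|\Theta(t,x)-x|\le C$ on $[0,T]$, with $C$ independent of $M$. The map
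\[
\ga(t,\theta)=\Gamma\bigl(t,\Theta(t,M\theta)\bigr),\qquad\theta\in\SSS^1,
\]
solves~\eqref{flow}, and it extends to all positive times by Proposition~\ref{known}. Since $|\Theta(t,M\theta)/M-\theta|\le C/M$ and $f$ is uniformly continuous, for large $M$ the conclusion follows from~\eqref{almost}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{continua}]
If $\ga$ solves~\eqref{flow}, then $\ep\ga(t/\ep^2,\cdot)$ is a gradient flow of $\sE^\ep$. So the first claim is Theorem~\ref{main} applied to $f/\ep$.

For the second one, it is enough to find $f$ such that the Hausdorff distance between $f(r,\SSS^1)$ and $K_r$ is less than $\ep$ for every $r$. Let $\eta=\ep/10$. We choose $0=r_0<\dots<r_L=1$ such that $K_r$ varies by at most $\eta$ on each interval, and we set $r_{L+1}=r_{L+2}=1$. The open $2\eta$--neighborhood of $K_{r_l}$ is connected and contains $K_{r_{l+1}}$. Hence there is a path $g:[0,L+2]\to\R^n$ such that $g([l,l+1])$ lies in this neighborhood and passes within distance $\eta$ of every point of $K_{r_l}$. Let $\chi$ be piecewise affine, with $\chi(r_l)=l$ for $l\le L$, and let $f(r,\theta)=g(\chi(r)+1+\cos\theta)$. For $r\in[r_l,r_{l+1}]$, the set $f(r,\SSS^1)$ contains $g([l+1,l+2])$ and is contained in $g([l,l+3])$. So it is within distance $5\eta$ of $K_r$.
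\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
We repeat the construction of Proposition~\ref{track} indefinitely, with $\Sigma$ a point, $r_l\to+\infty$ and $T_j\to+\infty$. Let $\ga^j$ be the solution obtained after $j$ steps, and let $\Gamma^j(t,\theta)=\ga^j(t,2^{-j}\theta)$, for $\theta\in\R$. By Proposition~\ref{next}, we can make $\Gamma^j-\Gamma^{j-1}$ as small as we wish in $C^{j+1}([0,T_j]\times\R)$.

Hence we can arrange that $\Gamma^j$ converges with all its derivatives, uniformly on every strip $[0,T]\times\R$. We can also arrange that, on each strip, the strict inequalities and a positive lower bound on the speed persist in the limit. The limit is then a solution made of complete curves, which follows $f$ within distance $0.98$. We conclude by means of the reparametrization~\eqref{repar}, whose velocity is bounded on every strip.
\end{proof}

\begin{remark}[Why are four dimensions and a change of time needed in the proof?]\label{why}
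Apart from embeddedness, the hypothesis $n\ge4$ serves to provide the explicit orbit~\eqref{H}, which turns the plane of the circle into an orthogonal one and reduces Lemma~\ref{shift} to ordinary differential equations. In $\R^3$ the doubly covered circle is still unstable, but its unstable orbits are not explicit, and we have not proved that they move the center. In the plane, the computation of Lemma~\ref{spectrum} shows that multiply covered circles have no unstable direction, so they would have to be replaced by multiply covered figure--eight elasticae. We expect the approximation in Theorem~\ref{main} to hold also for $n=2,3$, but we leave this open.

The change of time comes from Lemma~\ref{dense}, which is not quantitative. The perturbation that triggers a step has to be present from the beginning, and it must be so small that it does not disturb the previous steps. The solution then waits near a circle until this perturbation has grown, for a time that we do not estimate. It would be interesting to know whether, for small $\ep$, Corollary~\ref{continua} holds with no change of time at all.
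\end{remark}

\end{document}
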